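\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\occ}{occ}

\begin{document}
\title{Faster Sublinear Space Algorithms for\\ the Longest Common Substring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{longest common substring (LCS) problem} asks for a longest string that occurs in at least $d$ of $m$ read-only documents of total length $n$. Kociumaka, Starikovskaya and Vildh{\o}j [ESA'14] solved it in $\Oh(\tau)$ words of space and $\Oh(n^2/\tau)$ time. We improve this trade-off in two ways, deterministically and for all $m$ and $d$. First, we reduce the worst-case time to $\Oh(n^2/(\tau\log n)+n(\log\log n)^{\Oh(1)})$. In particular, constant space suffices for $\Oh(n^2/\log n)$ time, and $\Oh(n)$ bits suffice for $n(\log\log n)^{\Oh(1)}$ time. Second, if the answer has length $L\ge1$, we find it in $\Oh(\tau)$ space and $\Ot(n+n^2/(\tau L))$ time. A bound of the latter kind was known only for two documents.
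\end{abstract}

\section{Introduction}
In the \emph{longest common substring (LCS) problem} we are given documents $T_1,\ldots,T_m$ of total length $n$ and an integer $2\le d\le m$. We call a string \emph{common} if it occurs in at least $d$ documents. The task is to find a longest common string, and we denote its length by $L$.

Suffix trees solve the problem in linear time, but they occupy a linear number of words~\cite{Weiner,Hui}. Starikovskaya and Vildh{\o}j~\cite{SV} gave a trade-off for $\tau>n^{2/3}$ words of working space. Kociumaka, Starikovskaya and Vildh{\o}j~\cite{KSV} then achieved $\Oh(n^2/\tau)$ time for every $1\le\tau\le n$. Later work obtained speed-ups for two documents with a long common substring~\cite{BGKK} and studied more restricted access to the input~\cite{BCS}. To our knowledge, the worst-case bound $\Oh(n^2/\tau)$ has not been improved for polynomial alphabets, even for two documents and with randomization.

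\subsection{Our Results}
We use the model of~\cite{KSV}: a word-RAM with $\Theta(\log n)$-bit words, read-only input, and alphabet $\{1,\ldots,\sigma\}$ with $\sigma=n^{\Oh(1)}$. Space is counted in words, and the answer is given by a position and a length. All our algorithms are deterministic. The notation $\Ot$ hides factors polylogarithmic in $n$.

Our main result removes a factor of $\log n$ from the worst-case bound.

\begin{theorem}\label{thm:main}
For every $1\le\tau\le n$, the LCS problem can be solved in $\Oh(\tau)$ space and $\Oh\big(\frac{n^2}{\tau\log n}+n(\log\log n)^{\Oh(1)}\big)$ time.
\end{theorem}
With space measured in bits, the time-space product thus drops from $\Oh(n^2\log n)$ to $\Oh(n^2)$, for every space bound from $\log n$ to $n/(\log\log n)^{\Oh(1)}$ bits. This is also the optimal product for sorting~\cite{Beame,PR}. Two choices of $\tau$ deserve mention.

\begin{corollary}
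The LCS problem can be solved in $\Oh(1)$ space and $\Oh(n^2/\log n)$ time, and in $\Oh(n)$ bits of space and $n(\log\log n)^{\Oh(1)}$ time.
\end{corollary}
The corresponding bounds of~\cite{KSV} are $\Oh(n^2)$ and $\Oh(n\log n)$. The lower bound in that paper excludes linear time with $o(n)$ bits, so our second bound comes within a factor $(\log\log n)^{\Oh(1)}$ of linear time at the smallest space where linear time is not excluded.

On the way to Theorem~\ref{thm:main} we prove a bound that is polynomially better when the answer is long.

\begin{theorem}\label{thm:long}
For every $1\le\tau\le n$, the LCS problem can be solved in $\Oh(\tau)$ space and $\Ot\big(n+\frac{n^2}{\tau(L+1)}\big)$ time.
\end{theorem}
For $m=d=2$, Ben-Nun, Golan, Kociumaka and Kraus~\cite{BGKK} obtained time $\Oh\big(\frac{n^2\log n\log^*n}{\tau L}+n\log n\big)$, which has smaller logarithmic factors than ours. Their algorithm examines pairs of fragments, one from each document, whereas for general $d$ the occurrences must be counted over the whole input. We deal with this by generating $\Ot(n/L)$ positions, one of which starts a longest common string.

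\section{Upper Bounds}
We assume that $n$ is large and that the documents are nonempty and stored consecutively with separators. Thus we have random access to $T=\$_0T_1\$_1\cdots T_m\$_m$, of length $N\le 2n+1$. Reading a separator at position $p$ as the letter $\sigma+p$ makes these \emph{sentinels} distinct, so no common string contains one.

We write $T[i..j)$ for $T[i..j-1]$ and call $T[p..p+\lambda)$ the \emph{window} of length $\lambda$ at $p$. The number of occurrences of $X$ in $T$ is $\occ(X)$, and the shortest period of $X$ is $\per(X)$. Logarithms are binary, and $\eta=\lceil\log\log n\rceil$.

\paragraph{Known tools.}
We use the periodicity lemma~\cite{FW}: if $X$ has periods $p,q$ with $p+q\le|X|$, then it has period $\gcd(p,q)$. We also use the following results.
\begin{enumerate}[(T1)]
\item The occurrences of a pattern in a text can be listed from left to right in linear time and constant space~\cite{GS}.
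\item For strings of total length $x$ over an alphabet of size $n^{\Oh(1)}$, the suffix array, the LCP array and a longest common string can be computed in $\Oh(x+\sqrt n)$ time and space~\cite{Farach,Hui}. (The term $\sqrt n$ pays for radix sorting the letters.)
\item A set of integers of magnitude $n^{\Oh(1)}$ can be kept in linear space with insertions, deletions and successor searches in $\Oh(\eta^2)$ worst-case time~\cite{AT}.
\item Let $W$ be a string of length $M$ over an alphabet of size $M^{\Oh(1)}$, and let $\log M\le\delta\le M$. In $\Oh(M\log\delta)$ time and $\Oh(M\log^*M/\delta+\log M)$ space one can compute a set $P$ of $\Oh(M\log^*M/\delta)$ positions with two properties. If $W[i-\delta..i+\delta]=W[j-\delta..j+\delta]$, then $i\in P\Leftrightarrow j\in P$. If $p<p'$ are consecutive in $P\cup\{1,M+1\}$ and $p'-p>\delta$, then $\per(W[p..p'))\le\delta$. Moreover, any $b\ge\log M$ suffixes can be sorted, with their LCP array, in $\Oh(M\log(2M/b))$ time and $\Oh(b)$ space. Both results are from~\cite{BGP}; see also~\cite[Sections 3 and 4.1]{BGKK}.
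\item A \emph{run} of $W$ is, in this paper, a fragment of length at least $3\delta$ with shortest period at most $\delta$ that cannot be extended without increasing this period. There are $\Oh(M/\delta)$ runs, and they can be listed with their periods in $\Oh(M)$ time and constant space~\cite[Section 4.2]{BGKK}. The least rotation of a string can be found in linear time and constant space~\cite{Duval}.
\end{enumerate}

\subsection{Short Common Substrings}\label{ss:short}
Our plan is to visit the windows in lexicographic order, using a queue that spends only $\Oh(1)$ bits on each bucket of positions. To make this efficient we must be able to search a bucket without paying $\lambda$ for each of its windows. The next lemma does so. Its first step uses shifts in the style of~\cite{GS,KKP}, and its second step adapts the elimination rule known from least-rotation algorithms~\cite{Shiloach}.

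\begin{lemma}\label{lem:succ}
Let $X$ be a string of length $\lambda\le\log^{\Oh(1)}n$. Among the windows of length $\lambda$ starting in an interval $I$, we can locate the smallest one that is $>X$, or the smallest one that is $\ge X$, in $\Oh(|I|+\lambda^2)$ time and constant space.
\end{lemma}
\begin{proof}
A window equal to $X$ can be found by (T1), so we treat the strict version. Let $I=[s..t]$. If $|I|\le\lambda$, we compare the windows directly.

\emph{Step 1: a prefix of the answer.}
The \emph{signature} of a position whose window differs from $X$ is the pair $(k,c)$ such that the window starts with $X[1..k]c$ and $c\ne X[k+1]$. Among the signatures in $I$ with $c>X[k+1]$, take the one with largest $k$ and, subject to this, smallest $c$. If there is none, no window exceeds $X$. Otherwise the answer is the smallest window starting with $Z=X[1..k]c$.

To find $Z$, we tabulate two numbers for each power of two $2\le h\le\lambda$: the period $\pi_h=\per(X[1..h])$, and the length $e_h$ of the longest prefix of $X$ with period $\pi_h$. Done naively, this takes $\Oh(\lambda^2)$ time. The table has $\Oh(\log^2\lambda)$ bits and fits in $\Oh(1)$ words.

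We scan $[s..t-\lambda]$, keeping a position $p$ and a number $j$ of letters known to match $X$ there. When visiting $p$, we extend the match to its full length $k$ and process the signature. If $k\le1$, we move to $p+1$ with $j=0$. Otherwise let $h$ be the largest power of two not exceeding $k$.
\begin{itemize}
\item If $\pi_h\le h/2$ and $k\le e_h$, we move to $p+\pi_h$ with $j=k-\pi_h$.
\item Otherwise we move to $p+h/2$ with $j=0$.
\end{itemize}
Every matched letter and every move increases $4p+j$, and $h$ is easily maintained along with $j$. Hence the scan takes $\Oh(|I|+\lambda)$ time.

For $k\ge2$ the move is never longer than $\per(X[1..k])$. This is clear in the first case, and in the second case if $\pi_h>h/2$. Suppose that $\pi_h\le h/2$ and $k>e_h$. A period of $X[1..k]$ not exceeding $h/2$ would be a multiple of $\pi_h$, by the periodicity lemma for $X[1..h]$. Then $\pi_h$ would be a period of $X[1..k]$, contradicting $k>e_h$.

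Consequently, if $p+i$ is skipped, then $i$ is not a period of $X[1..k]$, and the first mismatch at $p+i$ lies inside $T[p..p+k)=X[1..k]$. Let $p^*$ be a visited position with the longest match. Then $p^*+i$ belongs to $I$ and has the same signature as $p+i$. So we see every signature if, in addition, we inspect $[p^*..p^*+\lambda)$ and the last $\lambda$ positions of $I$ directly. This takes $\Oh(\lambda^2)$ time.

\emph{Step 2: the smallest window starting with $Z$.}
Call the occurrences of $Z$ in $I$ \emph{eligible}. We generate them from left to right by (T1). We compare positions by the corresponding suffixes of $T[s..t+\lambda)$, an order that refines the order of windows. Let $o$ be the smallest eligible position in this order. We keep eligible positions $u<v$, initially the first two, such that $o=u$ or $o\ge v$.

While $v\le t-\lambda$, we compare the suffixes at $u$ and $v$, skipping the prefix $Z$. Suppose that $e$ further letters match, and let $e'=\min(e,t-v)$. For $0\le i\le e'$, the positions $u+i$ and $v+i$ lie in $I$, their suffixes share at least $|Z|$ letters, and they compare in the same way as $u$ and $v$. Hence either both are eligible or neither is, and the larger one is not $o$. If $u$ is smaller than $v$ in the suffix order, we advance $v$ to the first eligible position after $v+e'$. Otherwise the new $u$ is $v$, and the new $v$ is the first eligible position after $\max(v,u+e')$. If there is no such position, we put $v=t+1$.

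The invariant is preserved, and $u+v$ grows by at least $e'+1$. Since $e\le t-v+\lambda\le2(t-v)$, we have $e\le2e'$, so all comparisons take $\Oh(|I|)$ time. Once $v>t-\lambda$, we compare the window at $u$ directly with the at most $\lambda$ remaining eligible windows.
\qed
\end{proof}

For the rest of this subsection let $\tau\le n/\log n$ and $\lambda\le\ell\le\log^{\Oh(1)}n$. Put $S=\tau\lceil\log n\rceil$, and divide the positions of $T$ into at most $S$ \emph{buckets} of $B=\lceil N/S\rceil$ consecutive positions. The following queue uses the tournament of Pagter and Rauhe~\cite{PR}, in which higher nodes remember the location of their winner more precisely.

\begin{lemma}\label{lem:queue}
Given $X$ of length $\lambda$, consider the pairs $(Y,j)$ such that $Y>X$ is a window of length $\lambda$ starting in bucket $j$. We can list these pairs in lexicographic order in $\Oh(\tau)$ space, with $\Oh(n\ell^2\eta^2)$ initialization time and $\Oh(B+\ell^2\eta^2)$ time per pair.
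\end{lemma}
\begin{proof}
The \emph{head} of a bucket is its smallest pair that has not been listed. Let $(Y_0,j_0)$ be the last listed pair, initially $(X,\infty)$. The head of bucket $j$ is given by its smallest window $>Y_0$ if $j\le j_0$, and by its smallest window $\ge Y_0$ otherwise. Lemma~\ref{lem:succ} therefore recovers the head, together with an occurrence, from any subinterval of the bucket that is known to contain an occurrence.

Let $H=\lceil\log\min(S,\ell\log n)\rceil=\Oh(\eta)$. We arrange the buckets in groups of $2^H$, padding the last group with empty buckets, and build a complete binary tree over each group. The \emph{winner} of a node is the smallest head below it. A node of height $h$ stores $2h+1$ bits. One bit tells whether there is a winner, $h$ bits identify its bucket, and $h$ bits identify one of $2^h$ parts of this bucket, each of at most $\lceil B/2^h\rceil$ positions, in which the winner occurs. Packed level by level, the trees take $\Oh(\sum_h(2h+1)S/2^h)=\Oh(S)$ bits.

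The winner of a node of height $h$ can be recovered in $\Oh(B/2^h+\ell^2)$ time. Thus we can build the trees bottom-up in $\Oh(SB+S\ell^2)=\Oh(n\ell^2)$ time. Listing a pair changes the head of one bucket only. We recompute that head and walk up to the root, recovering the winner of each sibling on the way. This takes $\sum_{h\le H}\Oh(B/2^h+\ell^2)=\Oh(B+\ell^2\eta)$ time.

If there is only one group, its root gives the next pair. Otherwise there are $\Oh(\tau/\ell)$ groups, and we keep their winners in a trie, as strings of length $\lambda+1$. The trie has $\Oh(\tau)$ nodes. We store its edges in one structure (T3), with keys (parent, letter). Insertion, deletion and finding the minimum then take $\Oh(\ell\eta^2)$ time.
\qed
\end{proof}

A binary search for $L$ with this queue would lose a factor $\log\ell$. We avoid the loss by increasing the length during a single sweep.

\begin{lemma}\label{lem:short}
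A common string of length $\min(L,\ell)$ can be found in $\Oh(\tau)$ space and $\Oh\big(\frac{n^2}{\tau\log n}+n\ell^3\eta^2\big)$ time.
\end{lemma}
\begin{proof}
We maintain $\lambda$ and $X$ such that every common string of length $\lambda$ is greater than $X$. Initially $\lambda=1$ and $X=0$, where $0$ is a letter smaller than all others.

We list the pairs $(Y,j)$ by Lemma~\ref{lem:queue} and find the occurrences of $Y$ in bucket $j$ by (T1). The occurrences of each $Y$ arrive from left to right. So to count the documents containing $Y$, it suffices to test whether a sentinel lies between two consecutive occurrences. For this we store one bit per bucket, telling whether it contains a sentinel, and the prefix sums of these bits at word boundaries. The buckets strictly between two occurrences are then tested in constant time, and the buckets containing them are scanned. Altogether this adds $\Oh(B+\ell)$ time per pair.

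If $Y$ is not common, we \emph{reject} it and continue. If it is common, we record it and restart the queue with length $\lambda+1$ and $X=Y0$. The invariant holds, because the length-$\lambda$ prefix of a common string is common and hence at least $Y$. We stop when a string of length $\ell$ is recorded or the list ends. The last recorded string, or the empty string if there is none, has length $\min(L,\ell)$.

At most $\ell S$ listed pairs belong to recorded strings. Charge each pair $(Y,j)$ with $Y$ rejected to an occurrence of $Y$ in bucket $j$. Every string considered after $Y$ has its prefix of length $|Y|$ greater than $Y$, so no position is charged twice. There are at most $\ell$ initializations, and the total time is
\[
\Oh\big((N+\ell S)(B+\ell^2\eta^2)+n\ell^3\eta^2\big)=\Oh(n^2/S+n\ell^3\eta^2).\eqno\squareforqed
\]
\end{proof}

\subsection{Long Common Substrings}\label{ss:long}
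Throughout this subsection, $\ell$ is a power of two with $\log^2n\le\ell\le n$. We first show that a longest common string starts at a position where an extension to the left loses many occurrences. The counting is related to the bound on irreducible LCP values~\cite{KMP}. Put $r=\lceil\log_{4/3}N\rceil$ and $q=\lfloor\ell/(2r)\rfloor\ge1$.

\begin{lemma}\label{lem:drop}
Let $X$ be a longest common string, and suppose that $|X|\ge\ell$. Then $X$ occurs at a position $p$ such that, for some multiple $g$ of $q$ with $\ell/2\le g-p\le\ell$,
\[
\occ(T[p-1..g))\le\tfrac23\occ(T[p..g)).
\]
\end{lemma}
\begin{proof}
If all occurrences of $X$ were preceded by the same letter $c$, then $c$ would not be a sentinel and $cX$ would be common. So $X$ has occurrences $p_1,p_2$ preceded by letters $c_1\ne c_2$. Suppose that the claim fails for both.

Let $f(j)=\occ(X[1..j])$ and $j_i=\ell/2+iq$ for $0\le i\le r$. Fix $i<r$ and $s\in\{1,2\}$. There is $j\in[j_i..j_{i+1}]$ such that $q$ divides $p_s+j$. Hence
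\[
\occ(c_sX[1..j_i])\ge\occ(c_sX[1..j])>\tfrac23f(j)\ge\tfrac23f(j_{i+1}).
\]
Adding the inequalities for $s=1,2$ gives $f(j_i)>\frac43f(j_{i+1})$. Thus $f(j_0)>(4/3)^r\ge N$, which is impossible.
\qed
\end{proof}

Let $\Theta$ consist of the numbers $2^i$ and $3\cdot2^i$, $i\ge0$, that do not exceed $N$. For a multiple $g\le N$ of $q$ and for $\theta\in\Theta$, the \emph{candidate} of $(g,\theta)$ is the smallest position $p\in[g-\ell..g-\ell/2]$ with $\occ(T[p..g))\ge\theta$, if there is one. There are $\Oh(n\log^2n/\ell)$ pairs $(g,\theta)$. Since $\occ(T[p..g))$ is nondecreasing in $p$, each candidate can be found by binary search.

\begin{corollary}\label{cor:cand}
If $L\ge\ell$, then a longest common string starts at a candidate.
\end{corollary}
\begin{proof}
Take $p$ and $g$ from Lemma~\ref{lem:drop}, and let $\theta$ be the largest element of $\Theta$ not exceeding $\occ(T[p..g))$. Then $\occ(T[p..g))<\frac32\theta$, so $\occ(T[p-1..g))<\theta$. Thus $p$ is the candidate of $(g,\theta)$.
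\qed
\end{proof}

To process many candidates at once, we need multiple-pattern matching in small space. Randomized algorithms are known~\cite{FGGK}. We obtain a deterministic one from the anchors of Ben-Nun et al.~\cite{BGKK}, which are used in a related way in~\cite{BCS}. We include a proof, because we need the offset of the anchor to be the same for all occurrences.

\begin{lemma}\label{lem:anchors}
Let $W$, $M$ and $\delta$ be as in (T4). In $\Oh(M\log\delta)$ time and $\Oh(|A|)$ space we can compute a set $A$ of $\Oh(M\log^*M/\delta+\log M)$ \emph{anchors}, and sort the strings $W[a..M]$ and the reversals of $W[1..a)$ for $a\in A$, with LCP arrays, so that the following holds. Every substring $X$ with $|X|\ge5\delta$ has an offset $0\le o(X)<|X|$ such that, for each occurrence $x$ of $X$, there is an occurrence $x'$ with $x'+o(X)\in A$. Either $x'=x$ or both occurrences lie in one run. Given $x$ and $|X|$, we can find $x'$ and $o(X)$ in $\Oh(\log M)$ time.
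\end{lemma}
\begin{proof}
The anchors are the set $P$ from (T4) and four positions for each run: its two ends, and the first two occurrences in it of the least rotation of its period. We add arbitrary positions until $|A|\ge M\log^*M/\delta+\log M$ or all positions are anchors. The bounds follow from (T4) and (T5).

Whether $P$ meets $[x+\delta..x+4\delta)$, and at which offsets from $x$, depends only on $X$. If it does, the first such offset is $o(X)$, and $x'=x$.

Otherwise $F=W[x+\delta..x+4\delta)$ has shortest period $\pi\le\delta$ and extends to a run. Distinct runs overlap in fewer than $2\delta$ positions, so this run is unique and can be found by binary search. Its intersection with the occurrence of $X$ is the maximal extension of $F$ with period $\pi$ inside $X$, which again depends only on $X$. If this extension misses the first letter of $X$, we use the first position of the run. If it contains the first letter but misses the last, we use the last position of the run. In both cases $x'=x$.

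In the remaining case $X$ lies inside the run. We shift $x$ to the left by a multiple of $\pi$ to obtain $x'$ among the first $\pi$ positions of the run. Let $o(X)<\pi$ be the offset of the first occurrence in $X$ of the least rotation of $X[1..\pi]$. This rotation is primitive, so its occurrences in the run are exactly $\pi$ apart. As $x'+o(X)$ is among the first $2\pi$ positions of the run, it is one of the first two occurrences.
\qed
\end{proof}

\begin{lemma}\label{lem:batch}
Given $b\le N/\ell$ fragments of $T$ with lengths in $[\ell/2..2\ell]$, we can count the occurrences of each in $\Ot(n)$ total time and $\Oh(b\log n)$ space. If the fragments have equal length, we can also decide which of them are common. For $b=1$, constant space suffices.
\end{lemma}
\begin{proof}
For $b=1$ we use (T1). Otherwise we call the fragments \emph{patterns} and process $T$ in chunks of $b\ell$ positions. For each chunk, let $W$ be the concatenation of the patterns, each padded to length $2\ell$, and of the chunk followed by the next $2\ell$ letters of $T$, padded if necessary. We encode each letter with the same number $\kappa=\Theta(\log n)$ of bits. The resulting binary string is simulated, not stored. We apply Lemma~\ref{lem:anchors} to it with $\delta=\kappa\lfloor\ell/10\rfloor$, which takes $\Ot(b\ell)$ time and $\Oh(b\log n)$ space.

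Consider a fragment of $W$ with at least $\ell/2$ letters. Let $X$ be its encoding and $a=x'+o(X)$ its anchor. The \emph{name} of the fragment is the triple $(o(X),i,j)$. Here $i$ is the smallest rank, in the order of reversed prefixes, of an anchor preceded by the same $o(X)$ bits as $a$. Likewise, $j$ is the smallest rank, in the order of suffixes, of an anchor at which the same $|X|-o(X)$ bits start. Fragments of equal length are equal if and only if their names are equal. A name can be computed in $\Ot(1)$ time by binary search with range minima over the LCP arrays.

Order strings of length at least $\ell/2$ by the names of their first $\ell/2$ letters, and break ties lexicographically. In case of a tie, the longest common prefix is found by binary search with names, so a comparison takes $\Ot(1)$ time. For each pattern $Q$ form two delimiters by appending $-\infty$ and $+\infty$. A window of length $2\ell$ starts with $Q$ exactly if it lies between the delimiters of $Q$, where $-\infty$ is also smaller than the end of a string. We sort the delimiters, locate all windows of the chunk among them, and obtain the counts by prefix sums.

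If the patterns have equal length, we represent equal patterns by the first of them. Then at most one pattern occurs at each position. We go through the positions from left to right and keep, for each pattern, a document counter and the last document in which it was seen.

Each of the $\Oh(N/(b\ell))$ chunks takes $\Ot(b\ell)$ time.
\qed
\end{proof}

\begin{lemma}\label{lem:long}
There is a constant $c\ge1$ such that, in $\Oh(\tau)$ space and $\Oh\big((n+\frac{n^2}{\tau\max(\ell,L)})\log^cn\big)$ time, we can find a longest common string or report that $L<\ell$.
\end{lemma}
\begin{proof}
Suppose first that $L<2\ell$. For $\lambda\in[\ell..2\ell)$, Corollary~\ref{cor:cand} shows that $L\ge\lambda$ if and only if the window of length $\lambda$ at some candidate is common. To test this, we process the pairs $(g,\theta)$ in batches of
\[
b=\max\big(1,\min(\lfloor\tau/\log n\rfloor,\lfloor N/\ell\rfloor)\big).
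\]
We run the binary searches of a batch in parallel, using $\Oh(\log n)$ calls to Lemma~\ref{lem:batch}, and check the resulting windows with one more call. There are $\Ot(1+n/(\tau\ell))$ batches. A binary search over $\lambda$ thus finds the answer, or shows that $L<\ell$, in $\Ot(n+n^2/(\tau\ell))$ time.

In general we apply this procedure to the powers of two from $2^{\lfloor\log n\rfloor}$ down to $\ell$, and stop at the first success. Each failure establishes the assumption for the next call. The last power used is greater than $L/2$ and at least $\ell$, which gives the time bound.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:long}]
Apply Lemma~\ref{lem:long} with $\ell=\Theta(\log^2n)$. If it reports $L<\ell$, apply Lemma~\ref{lem:short}, with $\tau$ capped at $n/\log n$. In that case $L+1=\Ot(1)$, so the time is within the claimed bound.
\qed
\end{proof}

\subsection{Almost Linear Space}\label{ss:linear}
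Lemmas~\ref{lem:short} and~\ref{lem:long} already give Theorem~\ref{thm:main} with an additive term $\Ot(n)$. To reduce this term, fix the constant $\alpha=3c+5$ and assume in this subsection that
\[
n/\log^\alpha n\le\tau\le n/\log n.
\]
Put $\delta=\lceil\log^{\alpha+4}n\rceil$. For long answers, all anchors of $T$ now fit in memory.

\begin{lemma}\label{lem:big}
In $\Oh(\tau)$ space and $\Oh(n\eta)$ time we can find a longest common string or report that $L<5\delta$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:anchors} to $T$, so that $|A|=\Oh(n/\log^{\alpha+3}n)$, and find the document of each anchor in one scan. Runs contain no sentinels, so the occurrences $x$ and $x'$ in that lemma are in the same document. Hence, for $\lambda\ge5\delta$, we have $L\ge\lambda$ if and only if for some $0\le i<\lambda$ there are anchors $a$ in $d$ different documents with the same string $T[a-i..a-i+\lambda)$.

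To test this, group the anchors into \emph{left classes} by the $i$ letters preceding them, and into \emph{right classes} by the $\lambda-i$ letters starting at them. The classes are intervals of the two sorted lists, delimited by the LCP entries smaller than $i$ and $\lambda-i$, respectively. As $i$ grows, left classes only split and right classes only merge. We sort these $\Oh(|A|)$ events by $i$. At each event we change the class identifier of the anchors on the smaller side, which makes $\Oh(|A|\log n)$ changes in total.

In balanced search trees we maintain the number of anchors for each triple (left class, right class, document), and the number of documents for each pair (left class, right class). We also maintain the number of pairs with at least $d$ documents. We inspect this number for $i=0$ and after processing all events with the same $i$. A test takes $\Oh(|A|\log^2n)$ time, so a binary search over $\lambda$ takes $\Oh(n)$ time.
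\qed
\end{proof}

For intermediate lengths we split the input into instances that are small enough for (T2). The split must keep equal windows together, and it must keep most neighboring windows together as well. We achieve the latter with the ruling sets of Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP}.

\begin{lemma}\label{lem:mid}
For $\eta^4\le\lambda\le5\delta$, we can find a common string of length $\lambda$, or report that there is none, in $\Oh(\tau)$ space and $\Oh\big(n\eta+\frac{n^2\eta^3}{\lambda\tau\log n}\big)$ time.
\end{lemma}
\begin{proof}
In this proof windows have length $\lambda$, and a \emph{piece} is a fragment of length $\lceil\lambda/2\rceil$. The window at $x$ contains the pieces at $x,\ldots,x+w$, where $w=\lfloor\lambda/2\rfloor$. It is determined by the first and the last of them.

\emph{Labels.}
Divide the positions into $K=\lceil N/\tau\rceil=\log^{\Oh(1)}n$ blocks of length $\tau$, and let $h=\lfloor\tau/(K\lambda^2)\rfloor$. Sort the pieces starting in each block by (T2), and select every $h$-th one. The distinct selected strings are the \emph{splitters}. There are at most $N/h=\log^{\Oh(1)}n$ of them.

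A position gets \emph{label} $2i$ if its piece equals the $i$-th smallest splitter. Otherwise it gets label $2i+1$, where $i$ splitters are smaller than its piece. Labels are smaller than some $U=\log^{\Oh(1)}n$ and have $\beta=\Oh(\eta)$ bits. We call positions with odd labels \emph{light}. An odd label occurs fewer than $h$ times in each block, and thus at most $\tau/\lambda^2$ times in total.

\emph{A ruling set.}
Let $D=\lfloor\lambda/(16\beta)\rfloor\ge1$ and $\rho=\beta D$. Start with the set of light positions. In round $j=1,\ldots,\beta$, remove every position whose label has $j$-th bit $1$ and which is within distance $D$ of a remaining position whose label has $j$-th bit $0$. The final set $R$ has three properties.
\begin{enumerate}[(a)]
\item Membership in $R$ depends only on the labels within distance $\rho$, since each round looks at distance $D$.
\item Every light position is within distance $\rho$ of $R$, since a removed position is within distance $D$ of one that survives the same round.
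\item Members of $R$ with different labels are more than $D$ apart, since otherwise one of them is removed at a bit where the labels differ.
\end{enumerate}

\emph{Colors.}
We color the window at $x$ as follows. Let $z=x+\lfloor w/2\rfloor$, and break ties to the left.
\begin{enumerate}[1.]
\item If a light position is within distance $\rho$ of $z$, the color is the label of the member of $R$ nearest to $z$.
\item Otherwise, if $[x..x+w]$ contains a light position, the color is the label of the one nearest to $z$.
\item Otherwise the color is $\bot$.
\end{enumerate}
By (a) and (b), rule~1 depends only on the labels within distance $3\rho\le\lfloor w/2\rfloor$ of $z$. Thus equal windows have equal colors. A window of color other than $\bot$ contains a piece with that odd label, so each such color is given to at most $\tau/\lambda$ windows.

As $x$ increases, the color changes $\Oh(N/D)=\Oh(n\eta/\lambda)$ times. Indeed, by (c), the label of the member of $R$ nearest to $z$ changes at most $N/D$ times. Rules~2 and~3 apply only when $z$ lies in a maximal interval of more than $2\rho$ non-light positions. There are at most $N/\rho$ such intervals, and each causes $\Oh(1)$ changes, since only its two neighbors can be chosen by rule~2.

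We can generate all colors from left to right in $\Oh(n\eta)$ time and $\Oh(\tau)$ space; we call this a \emph{pass}. For each block, extended by $\lambda$ letters on both sides, we read the labels off the suffix and LCP arrays of its concatenation with the splitters. Each round of the ruling set construction, and the coloring itself, then takes $\Oh(\tau)$ time.

\emph{Solving the instances.}
A window of color $\bot$ is determined by the even labels of its first and last pieces. One pass with a table of $U^2$ entries, each holding a document counter and the last document seen, finds a common window of this color if there is one.

For the other colors, take the maximal intervals of positions whose windows have the same color and contain no sentinel. Cut them into \emph{segments} of at most $\lambda$ positions. Since at most $n/\lambda$ documents contain a window, there are $\Oh(n\eta/\lambda)$ segments. The \emph{text} of a segment is the fragment covered by its windows. The texts of one color have total length at most $\lambda\cdot\tau/\lambda=\tau$, and those of all colors have total length $\Oh(n\eta)$.

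For each color, we join the texts from the same document with fresh separators and apply (T2) to the resulting documents. Any common string of such an instance is common in the input. Conversely, a common window of this color has all its occurrences in the instance. Solving all instances takes $\Oh(n\eta+U\sqrt n)=\Oh(n\eta)$ time.

\emph{Collecting the segments.}
We store a segment by its length, its distance $g$ from the previous segment of the same color, and a bit telling whether the document has changed. With a self-delimiting code for $g$, this takes $\Oh(\eta+\log g)$ bits. We have $\log g\le\log(UK)+g/(UK)$, and all distances add up to at most $UN$. Hence all lists together take $\Oh(n\eta^2/\lambda+\tau)$ bits. A single list takes $\Oh(\tau\log n)$ bits.

One pass computes the sizes of the lists. We then greedily group the colors into $\Oh(1+n\eta^2/(\lambda\tau\log n))$ batches of $\Oh(\tau\log n)$ bits each. For each batch we fill the lists in one pass and solve its instances one at a time. The time bound follows.
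\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We may assume $\tau\le n/\log n$, since at this value the first term of the bound is already $\Oh(n)$.

If $\tau<n/\log^\alpha n$, let $\ell=\Theta(\log^{c+1}n)$ be a power of two. Run Lemma~\ref{lem:long}, and if it reports $L<\ell$, run Lemma~\ref{lem:short}. The time is $\Oh\big(\frac{n^2}{\tau\log n}+n\log^{3c+4}n\big)$, and the first term dominates because $\alpha=3c+5$.

Otherwise run Lemma~\ref{lem:big}. If it reports $L<5\delta$, search for $L$ in $[\eta^4..5\delta]$ by binary search with Lemma~\ref{lem:mid}. The $\Oh(\eta)$ tests take $\Oh\big(n\eta^2+\frac{n^2}{\tau\log n}\big)$ time in total. If $L<\eta^4$, finish by Lemma~\ref{lem:short} with $\ell=\eta^4$, in $\Oh\big(\frac{n^2}{\tau\log n}+n\eta^{14}\big)$ time.
\qed
\end{proof}

\section{Conclusions}
We have reduced the time-space product of the LCS problem to $\Oh(n^2)$, with space measured in bits, over almost the whole range up to $n$ bits. We have not removed the additive term, so it remains open whether $\Oh(n)$ bits allow linear time on polynomial alphabets.

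We also do not prove that the product $\Oh(n^2)$ is optimal. The queue of Section~\ref{ss:short} cannot be substantially improved: for $\lambda=1$ it lets us list the letters that occur exactly once, and this requires a product of $\Omega(n^2)$~\cite{Beame}. That lower bound, however, relies on a long output. In the other direction, randomized collision finding solves element distinctness in $\Ot(n^{3/2}/\sqrt\tau)$ time~\cite{BCM,CJWW,LZ}. A similar bound for the LCS problem would have to decide whether two documents share a letter. For that task the known collision-finding algorithms slow down when letters repeat often within a document, and they take quadratic time in the worst case~\cite{BGNV,CJWW}. Whether $\Oh(n^{2-\varepsilon})$ time is possible in polylogarithmic space is therefore open already for this special case.

\end{document}
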